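\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathfrak D}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\quant}{\mathsf Q}
\newcommand{\cnt}{\mathrm{count}}
\renewcommand{\phi}{\varphi}

\title{Order-Invariant Types by Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems that Barcel\'o and Libkin derived
from order-invariant types. The first is Courcelle's theorem that
order-invariant MSO and counting MSO define the same sets of trees. The second
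is a Feferman--Vaught theorem for order-invariant FO, with no loss of
quantifier rank. Both follow from one observation: substituting a fixed finite
structure into an invariant sentence gives an invariant sentence of no larger
rank. The proofs use no games, no automata, and no composition theorem for
ordered structures.
\end{abstract}

\section{Introduction}

A sentence is \emph{order-invariant} if it may refer to a linear order on a
finite structure, but has the same truth value whichever order is supplied.
In monadic second-order logic (MSO), an order makes it possible to count
modulo a fixed number, so order-invariant MSO contains counting MSO (CMSO).
The containment is strict in general \cite{GR}, but Courcelle \cite{Cou96}
proved that on trees it is an equality. His proof goes through algebraic
recognizability, which he had related to CMSO in \cite{Cou90}. Results for
other tame classes appear in \cite{BS,EEH,EFG}.

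Barcel\'o and Libkin \cite{BL} reproved Courcelle's theorem by means of
\emph{order-invariant types}, and used the same tool to obtain an invariant
version of the Feferman--Vaught theorem \cite{FV}. Most of their work goes into
showing that these types compose. They characterize equality of invariant types
by \emph{flips}: chains of ordered structures in which each step either changes
the order or keeps the ordinary type. They then carry such chains through each
operation with Ehrenfeucht--Fra\"\i ss\'e games. For trees they also need
sibling orders, a tree automaton whose transitions are given by a second
automaton on words, and a description of the permutation-closed regular
languages. Similar chains are used in \cite{EFG}.

For trees, a standard alternative is to translate the sentence into an
automaton on ordered trees \cite{TW}, minimize it, and check that the minimal
automaton ignores the order of siblings. This too has two stages. One first
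develops a compositional theory of ordered structures, and then takes a
quotient to remove the order.

This note shows that both stages can be skipped. To see that a binary operation
respects an equivalence relation, we may hold one argument fixed. Quantifiers
over the fixed argument are then finite disjunctions. Expanding them leaves a
sentence about the other argument, and this sentence is invariant for the
simple reason that it expresses an order-independent fact. In more detail:
\begin{enumerate}
\item We turn this observation into a substitution lemma, proved by one
  induction on formulas.
\item We deduce both theorems of \cite{BL} from it.
  \begin{enumerate}
  \item The invariant types of forests form a finite commutative monoid, in
    which CMSO can evaluate sums. This gives Courcelle's theorem.
  \item Applying the lemma once to each argument of a product or a disjoint
    union gives the invariant Feferman--Vaught theorem.
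  \end{enumerate}
\end{enumerate}

The ingredients have precedents. Invariant types, and the plan of labeling each
node by the invariant type of its subtree, come from \cite{BL}. Our induction
is an elementary case of backwards translation (see \cite[Theorem~7.10]{CE} and
the survey \cite{Cou26}), and invariant sentences have been moved along
interpretations elsewhere, for instance in \cite{Aoki}. Fixing an argument is
the logical counterpart of taking a quotient of a language, cf.~\cite{Boj}. The
operations on forests are those of forest algebra \cite{BW}, and the last step
for trees, from a finite commutative monoid to CMSO, goes back to \cite{Cou90}.
Our contribution is the shortcut: with one argument fixed, the translation
alone proves that invariant types compose. The proofs below do not rely on any
of these references.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:types} proves the
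substitution lemma. Sections~\ref{sec:cou} and~\ref{sec:fv}, which are
independent of each other, contain the two applications.

\section{Preliminaries}\label{sec:prelim}

Vocabularies are finite and consist of relation and constant symbols.
Structures are finite, and may be empty if there are no constants. The domain
of $\A$ is $\dom(\A)$. Throughout, $\LL$ is first-order logic (FO) or MSO.
Formulas are built from atoms, including $\top$ and $\bot$, using $\neg$,
$\vee$ and $\exists$. An empty disjunction is $\bot$, and the parts of a
partition may be empty.

The \emph{rank} of a formula is its quantifier depth. Over a fixed vocabulary
and a fixed finite set of free variables, there are finitely many inequivalent
formulas of rank at most $k$. This follows by induction on $k$, since each is a
Boolean combination of atoms and of formulas $\exists x\,\theta$ or
$\exists X\,\theta$ with $\theta$ of rank less than $k$.

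\paragraph{Invariant sentences.}
Let $\D$ be a class of structures over a vocabulary $\sigma$ that does not
contain $<$. A sentence $\phi$ over $\sigma\cup\{<\}$ is \emph{invariant over
$\D$} if, for each $\A\in\D$, its truth value in $(\A,<)$ is the same for all
linear orders $<$ on $\dom(\A)$. We write $\A\models\phi$ when this value is
true.

\paragraph{Counting.}
CMSO extends MSO by the quantifiers $\quant_p$ for $p\ge1$, where
$\quant_p x\,\theta$ means that the number of elements $x$ satisfying $\theta$
is a multiple of $p$.

\begin{example}\label{ex:count}
Given a linear order, MSO expresses $\quant_p x\,\theta$ as follows. The set
$P$ defined by $\theta$ is empty, or it has a partition $Y_0,\dots,Y_{p-1}$
such that $\min P\in Y_0$, $\max P\in Y_{p-1}$, and the successor in $P$ of an
element of $Y_i$, if there is one, lies in $Y_{(i+1)\bmod p}$. This is correct
for every order. Hence every CMSO sentence is equivalent to an invariant MSO
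sentence.
\end{example}

\section{Invariant Types and Substitution}\label{sec:types}

Following \cite{BL}, the \emph{rank-$k$ invariant type} $\tp^k_{\LL,\D}(\A)$ of
$\A\in\D$ is the set of $\LL$ sentences of rank at most $k$ that are invariant
over $\D$ and true in $\A$. For given $k$, $\LL$ and $\D$ there are finitely
many such types, and isomorphic structures have the same type.

We consider operations that take a fixed number of copies of the domain and add
a fixed set of elements. Let $\D$ and $\D'$ be classes of structures over
$\sigma$ and $\sigma'$, let $I$ and $J$ be disjoint finite sets, and let
$f\colon\D\to\D'$ satisfy
\[
  \dom(f(\A))=(\dom(\A)\times I)\sqcup J\qquad\text{for all }\A\in\D.
\]
A \emph{name} is either an expression $(t,i)$, where $t$ is a variable or a
constant of $\sigma$ and $i\in I$, or an element $j\in J$. Once the variables
have values in $\A$, each name denotes an element of $f(\A)$. We call $i$,
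respectively $j$, the \emph{tag} of the name and of the element it denotes.

\begin{definition}\label{def:plain}
The map $f$ is \emph{plain} if the following hold, with names and formulas that
do not depend on $\A$.
\begin{enumerate}
\item[(a)] Each constant of $f(\A)$ is denoted by a name without variables.
\item[(b)] For each relation symbol $R\in\sigma'$ and names $u_1,\dots,u_n$,
  the statement that $R(u_1,\dots,u_n)$ holds in $f(\A)$ is expressed in $\A$
  by a quantifier-free formula in the variables of $u_1,\dots,u_n$.
\end{enumerate}
\end{definition}

\begin{lemma}[Substitution]\label{lem:sub}
Let $f$ be plain, and suppose that $\LL=\FO$ or $|I|=1$. Then for every $k$,
the type $\tp^k_{\LL,\D}(\A)$ determines $\tp^k_{\LL,\D'}(f(\A))$.
\end{lemma}

\begin{proof}
Fix a linear order on the set $I\cup J$ of tags. A linear order $<$ on $\A$
induces a linear order $<^f$ on $f(\A)$: compare tags first, and use $<$ within
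each copy $\dom(\A)\times\{i\}$. For MSO we also use \emph{set names} $(X,U)$,
where $X$ is a set variable and $U\subseteq J$. Such a name denotes
$(X\times I)\cup U$. Since $|I|=1$ in this case, every subset of $\dom(f(\A))$
has this form.

Let $\theta$ be a formula over $\sigma'\cup\{<\}$ whose free variables have been
replaced by names and set names. We define a formula $\theta^*$ over
$\sigma\cup\{<\}$, in the variables of these names, such that
\begin{equation}\label{eq:sub}
  (\A,<)\models\theta^*\quad\Longleftrightarrow\quad(f(\A),<^f)\models\theta
\end{equation}
for all $\A\in\D$, all linear orders $<$, and all values of the variables. By
(a), we may assume that the constants have been replaced by names as well.
\begin{itemize}
\item An atom $R(u_1,\dots,u_n)$ with $R\in\sigma'$ is translated by (b).
\item The atoms $(t,i)=(t',i)$, $(t,i)<(t',i)$ and $(t,i)\in(X,U)$ become
  $t=t'$, $t<t'$ and $t\in X$.
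\item Every other atom becomes $\top$ or $\bot$. Indeed, the remaining atoms
  $u=v$ and $u<v$ are decided by the tags, and $j\in(X,U)$ holds iff $j\in U$.
\item The translation commutes with $\neg$ and $\vee$. For quantifiers, take
  fresh variables $x$ and $X$, and put
  \begin{align*}
   (\exists z\,\theta(z))^*
     &=\bigvee_{i\in I}\exists x\,\theta((x,i))^*\ \vee\
       \bigvee_{j\in J}\theta(j)^*,\\
   (\exists Z\,\theta(Z))^*
     &=\bigvee_{U\subseteq J}\exists X\,\theta((X,U))^*.
  \end{align*}
\end{itemize}
The two right-hand sides run through all elements, respectively all subsets, of
$f(\A)$, so \eqref{eq:sub} holds by induction. No clause increases the rank,
and FO formulas are translated into FO formulas.

Now let $\phi$ be an $\LL$ sentence of rank at most $k$ that is invariant over
$\D'$. By \eqref{eq:sub}, we have $(\A,<)\models\phi^*$ iff $f(\A)\models\phi$.
The latter condition does not involve $<$, so $\phi^*$ is invariant over $\D$.
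Therefore $\phi\in\tp^k_{\LL,\D'}(f(\A))$ iff $\phi^*\in\tp^k_{\LL,\D}(\A)$.
\end{proof}

\section{Courcelle's Theorem by Substitution}\label{sec:cou}

\paragraph{Trees and forests.}
Fix a finite alphabet $\Sigma$. Our \emph{trees} are finite, rooted, unranked
and unordered, and each node has one label from $\Sigma$. A \emph{forest} is a
possibly empty disjoint union of trees. We view it as a structure with a unary
predicate $P_a$ for each $a\in\Sigma$, and a relation $x\prec y$ meaning that
$y$ is a proper descendant of $x$. The child relation is FO-definable from
$\prec$. We write $F+G$ for the disjoint union of two forests, and $a(F)$ for
the tree obtained by placing a new root labeled $a$ above $F$.

\begin{theorem}[\cite{Cou96}; {\cite[Theorem~4.1]{BL}}]\label{thm:cou}
The MSO sentences that are invariant over trees define exactly the same sets of
trees as the CMSO sentences.
\end{theorem}

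For a given $k$, let $[F]$ be the rank-$k$ invariant MSO type of $F$ over the
class of forests, and let $M$ be the finite set of these types. We need one
fact about $M$.

\begin{lemma}\label{lem:monoid}
The rules $[F]+[G]=[F+G]$ and $a([F])=[a(F)]$, for $a\in\Sigma$, give
well-defined operations on $M$. Moreover, $(M,+)$ is a commutative monoid.
\end{lemma}

We first deduce the theorem, and then verify the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:cou}]
Example~\ref{ex:count} gives one inclusion. For the other, let $\phi$ be an MSO
sentence that is invariant over trees. Replace it by its conjunction with
$\exists x\forall y\,(x=y\vee x\prec y)$. This changes nothing on trees and
makes $\phi$ false on all other forests, so $\phi$ is now invariant over
forests. Let $k$ be its rank. A tree $T$ then satisfies $\phi$ iff
$\phi\in[T]$.

Write $T_v$ for the subtree of $T$ rooted at $v$. If $v$ has label $a$ and
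children $w_1,\dots,w_d$, where $d\ge0$, then $T_v=a(T_{w_1}+\dots+T_{w_d})$.
By Lemma~\ref{lem:monoid}, the map $\lambda(v)=[T_v]$ therefore satisfies
\begin{equation}\label{eq:rec}
  \lambda(v)=a\Big(\sum_{m\in M}n_m\cdot m\Big)
\end{equation}
at every node $v$, where $a$ is the label of $v$ and $n_m$ is the number of its
children $w$ with $\lambda(w)=m$. By induction from the leaves, no other map
$\lambda\colon\dom(T)\to M$ does so. It remains to express \eqref{eq:rec} in
CMSO.

Since $M$ is finite, two of the maps $m\mapsto n\cdot m$, for $n=0,1,2,\dots$,
coincide. Thus there are $q\ge0$ and $p\ge1$ with $q\cdot m=(q+p)\cdot m$ for
all $m\in M$. The sets
\[
  N_i=\{i\}\quad(0\le i<q),\qquad
  N_i=\{i,\,i+p,\,i+2p,\dots\}\quad(q\le i<q+p)
\]
partition the natural numbers, and $n\cdot m=i\cdot m$ whenever $n\in N_i$.

Take a set variable $X_m$ for each $m\in M$. There is a CMSO formula
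$\cnt_{m,i}(x)$ saying that the number of children of $x$ in $X_m$ belongs to
$N_i$. It asks for $i$ distinct such children, and requires the number of the
remaining ones to be zero if $i<q$, and a multiple of $p$ otherwise. Let $\psi$
be the CMSO sentence stating that the nodes have a partition $(X_m)_{m\in M}$
with the following properties.
\begin{enumerate}
\item[(i)] For each $a\in\Sigma$ and each tuple
  $(i_m)_{m\in M}\in\{0,\dots,q+p-1\}^M$,
  \[
    \forall x\,\Big(P_a(x)\wedge\bigwedge_{m\in M}\cnt_{m,i_m}(x)\ \to\
    x\in X_s\Big),
    \qquad\text{where }s=a\Big(\sum_{m\in M}i_m\cdot m\Big).
  \]
\item[(ii)] The root lies in $X_m$ for some type $m$ that contains $\phi$.
\end{enumerate}
Every node satisfies exactly one of the finitely many premises in (i). Hence
(i) says that the map sending the nodes of $X_m$ to $m$ satisfies
\eqref{eq:rec}, that is, that $X_m=\{v:[T_v]=m\}$ for all $m$. Given this, (ii)
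says that $\phi\in[T]$. So $T\models\psi$ iff $T\models\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monoid}]
Fix a forest $G$ and a label $a$. We check that $F\mapsto F+G$ and
$F\mapsto a(F)$ are plain maps from forests to forests, with $|I|=1$. The set
$J$ is $\dom(G)$ in the first case, and consists of the new root $r$ in the
second. An atom $P_b(u)$ or $u\prec v$ with all its arguments in $F$ is
evaluated in $F$. Every other such atom has a fixed truth value. In $F+G$, it is
read off from $G$ if all its arguments lie in $G$, and is false otherwise. In
$a(F)$, it is true exactly when it is $P_a(r)$, or $r\prec v$ with $v$ in $F$.

By Lemma~\ref{lem:sub}, $[F]=[F']$ implies $[a(F)]=[a(F')]$ and
$[F+G]=[F'+G]$. Since $F+G\cong G+F$, the second summand can be replaced in the
same way. So the operations are well defined. Up to isomorphism, disjoint union
is associative and commutative and has the empty forest as its unit, and these
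laws pass to $M$.
\end{proof}

\section{The Order-Invariant Feferman--Vaught Theorem}\label{sec:fv}

Let $\A$ and $\B$ be structures over $\sigma$. In the product $\A\times\B$, a
relation holds iff it holds in both coordinates, and a constant $c$ denotes
$(c^\A,c^\B)$. As in \cite{BL}, the disjoint union $\A\sqcup\B$ has two extra
unary predicates that mark the summands. If $\sigma$ has constants, the union
has one copy of each for either summand.

In this section, invariance is over all structures of the relevant vocabulary.
The rank-$k$ invariant FO type of a structure is then what \cite{BL} calls its
order-invariant theory up to rank $k$.

\begin{theorem}[{\cite[Theorem~5.1]{BL}}]\label{thm:fv}
For every $k$, the rank-$k$ invariant FO types of $\A$ and $\B$ determine those
of $\A\times\B$ and $\A\sqcup\B$. For $\A\sqcup\B$, the same is true of MSO
types.
\end{theorem}

\begin{proof}
Fix $\B$. The map $\A\mapsto\A\times\B$ is plain, with $I=\dom(\B)$ and
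$J=\emptyset$. A constant $c$ has the name $(c,c^\B)$. The atom
$R((t_1,b_1),\dots,(t_n,b_n))$ is expressed by $R(t_1,\dots,t_n)$ if
$\B\models R(b_1,\dots,b_n)$, and by $\bot$ otherwise.

The map $\A\mapsto\A\sqcup\B$ is plain, with $I=\{i\}$ and $J=\dom(\B)$. The
two copies of $c$ have the names $(c,i)$ and $c^\B$, and the marking predicates
are decided by the tag. An atom $R(u_1,\dots,u_n)$ with $R\in\sigma$ is
evaluated in $\A$ if all its arguments lie in $\A$, has a fixed truth value if
they all lie in $\B$, and is false otherwise.

By symmetry, the same holds when the first argument is fixed. Now suppose that
$\A'$ has the type of $\A$, and $\B'$ the type of $\B$. By Lemma~\ref{lem:sub},
the structures $\A\times\B$, $\A'\times\B$ and $\A'\times\B'$ have the same
type, and so do $\A\sqcup\B$, $\A'\sqcup\B$ and $\A'\sqcup\B'$. For unions
$|I|=1$, so the lemma applies to MSO too.
\end{proof}

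\paragraph{Final remarks.}
The proof shows why MSO is left out for products. A subset of
$\dom(\A)\times I$ takes $|I|$ set variables to describe, so the rank of the
translated sentence would grow with the size of $\B$.

The proof of Theorem~\ref{thm:cou} does not compute the monoid $M$, but an
effective translation follows from the theorem itself. Given an invariant
$\phi$, enumerate the CMSO sentences until one agrees with $\phi$ on all
sibling-ordered trees, with $<$ read as the depth-first order. Each test is
decidable, by Example~\ref{ex:count} and the decidability of MSO on finite
ordered trees \cite{TW}, and the theorem guarantees that some test succeeds.

\end{document}
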